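\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[title]{appendix}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prb}{\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\by}{\boldsymbol{y}}

\title{Causal effects of structural shocks in mixture vector autoregressions with unrestricted regime switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Impulse responses of regime-switching vector autoregressions are computed from an assumed law for the unobserved regime. We ask what the data reveal about the effects of a shock when the regime may depend in any way on past regimes, past observations and unobserved variables. We derive sharp bounds for the generalized impulse response function, which is typically not identified. Our main result is that a positively weighted average of the causal effects is nevertheless point identified, for any number of regimes and at every horizon, under a heteroskedasticity condition. With Gaussian regimes and a common impact direction, such an average is identified if and only if the shock has different variances in any two regimes in which its equation differs. Our sufficient condition also covers Student's $t$ and nonparametric regimes. For two Gaussian regimes, we give a necessary and sufficient condition for arbitrary nonparallel impact vectors. For Gaussian and Student's $t$ regimes with a common impact direction, the average is estimated at the root-$T$ rate by a local projection that uses no switching probabilities.
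\end{abstract}

\section{Introduction}
Structural vector autoregressions (SVARs) with regimes are used to study how shocks propagate and whether they move the economy from one regime to another. When the regime is unobserved, the model comes with a law for it. The transition probabilities may be constant (Hamilton, 1989; Sims and Zha, 2006), logistic in observed variables (Filardo, 1994), or driven by a latent factor (Chang, Choi, and Park, 2017). In the Gaussian mixture VAR of Kalliovirta, Meitz, and Saikkonen (2016) and the Gaussian and Student's $t$ mixture VAR (G-StMVAR) of Virolainen (2021), the regime probabilities are weighted ratios of stationary densities. The generalized impulse response function (GIRF) of Koop, Pesaran, and Potter (1996) is then simulated from the chosen law.

A good fit does not justify this step. A shock changes the observations, which may change later regimes. It also changes what the observer believes about the current regime. To see the difference, draw a regime once with probabilities $\alpha_1,...,\alpha_M$ and let its stationary VAR($p$) run forever. By Bayes' rule, the regime probabilities given the last $p$ observations are exactly the G-StMVAR mixing weights. The G-StMVAR model is thus a perfect $p$-lag description of these data. It reports that shocks move the regime, although nothing ever does.

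This paper determines what can be learned about the effects of a shock when the switching mechanism is left unrestricted. The equations of the regimes are maintained. The regime is only required to be determined before the current shocks arrive.

We first derive the identified set of the GIRF at every horizon (Theorem~\ref{thm:bounds}). With Gaussian regimes, and an outcome for which the regime matters, it is a single point only if the equation of the shock is the same in all regimes. This fails for every shock whose variance switches.

Our main result (Theorem~\ref{thm:main}) shows that the same heteroskedasticity identifies a different causal quantity. We construct a bounded function of the observations whose covariance with any later outcome is a positively weighted sum of causal effects, whatever the switching mechanism. The construction applies to any number of regimes, and it needs only the linear span of their densities. For Gaussian regimes with a common impact direction, our condition is also necessary. Theorem~\ref{thm:two} settles the case of two Gaussian regimes whose impact vectors differ, and Theorem~\ref{thm:est} provides an asymptotically normal estimator.

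The closest earlier results concern shocks or states that are observed. Building on Yitzhaki (1996) and Rambachan and Shephard (2021), Kolesár and Plagborg-Møller (2025) show that local projections on an observed shock or proxy estimate positively weighted averages of marginal effects. We adopt their criterion, which Blandhol et al.\ (2022) call weak causality. Gonçalves et al.\ (2024) and Winkler (2026) treat observed states that respond to the shock, and Carlson and Shephard (2026) give general conditions under which predictions are causal. In the nonlinear SVARs of Duffy and Mavroeidis (2026) and Virolainen (2026), the shocks are functions of observed variables. In our setting neither the shock nor the regime can be recovered from the data, and no proxy for the shock is available. Hu and Shum (2012) identify hidden-state dynamics under a Markov restriction, which we do not impose.

Heteroskedasticity is normally used to identify the impact matrix (Rigobon, 2003; Lanne, Lütkepohl, and Maciejowska, 2010). Kolesár and Plagborg-Møller (2025) show that this use is fragile when the shock enters nonlinearly. Our results do not contradict theirs, because we keep the impact period linear within each regime. We use heteroskedasticity for a second purpose, namely to remove confounding by the hidden regime.

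Several of our tools have precedents. Functions orthogonal to all latent components underlie the functional differencing of Bonhomme (2012) and the single-proxy test of no effect in Miao, Geng, and Tchetgen Tchetgen (2018). Exponential tilting is used to balance observed covariates by Hainmueller (2012), and Yu (2026) studies balancing weights for continuous treatments with observed covariates. Our existence condition resembles the separation condition of Albert and Anderson (1984). D'Amour (2019) uses a copula argument to show non-identification under latent confounding. To our knowledge, the identification of positively weighted effects under an unrestricted hidden regime, and the necessary and sufficient conditions for it, are new.

The paper proceeds as follows. Section~\ref{sec:model} defines the model and the causal effects, and Section~\ref{sec:bounds} derives the bounds. Section~\ref{sec:main} contains the main result. Section~\ref{sec:two} treats regime-specific impact vectors, and Section~\ref{sec:est} treats estimation. Appendix~\ref{ap:lemmas} gives two lemmas and Appendix~\ref{ap:proofs} the proofs.

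A few conventions are used throughout. The Gaussian and Student's $t$ densities with mean $\mu$ and covariance matrix $\Omega$ are $n_d(\cdot;\mu,\Omega)$ and $t_d(\cdot;\mu,\Omega,\nu)$. The derivative in the direction $b$ is $\partial_b$, and $e_j$ is the $j$th unit vector. ``Almost every'' (a.e.) refers to Lebesgue measure, and conditional statements hold for almost all histories.

\section{Mixture Vector Autoregressions with Unrestricted Switching}\label{sec:model}
Let $y_t$, $t=1,2,...$, be an observed $d$-dimensional series and $s_t\in\{1,...,M\}$ an unobserved regime. Let $\F_t$ be generated by the observations up to time $t$, including the presample values, and write $\by_{t-1}=(y_{t-1},...,y_{t-p})$. The model is
\begin{align}
y_t&=\mu_{s_t,t}+B_{s_t,t}\,\varepsilon_{s_t,t},\label{eq:y}\\
s_t&=\psi_t(y_{t-1},y_{t-2},...;U).\label{eq:s}
\end{align}

\begin{condition}\label{cond}
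\
\begin{enumerate}[label=(\alph*)]
\item The shocks $(\varepsilon_{1,t},...,\varepsilon_{M,t})$ are IID over $t$ and independent of $U$ and the presample values. The random element $U$ and the measurable functions $\psi_t$ are otherwise arbitrary.
\item The vector $\mu_{m,t}$ and the nonsingular matrix $B_{m,t}$ are measurable functions of $\by_{t-1}$. Each $\varepsilon_{m,t}$ has a finite mean and a positive continuous density. The implied conditional densities $f_{1,t},...,f_{M,t}$ of $y_t$ in the $M$ regimes are linearly independent.
\end{enumerate}
\end{condition}

We call $(U,\psi_1,\psi_2,...)$ the \emph{switching mechanism}. Past regimes and past realized shocks are functions of $U$ and the past observations, so $s_t$ may depend on them too. The class contains all the models named in the first paragraph of the Introduction, as well as threshold models and structural breaks. It excludes dependence of $s_t$ on the current shocks, as in Kim, Piger, and Startz (2008).

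Our leading example has \emph{G-StMVAR regimes}. Here $\mu_{m,t}=\phi_m+\sum_{i=1}^pA_{m,i}y_{t-i}$ with a stable autoregressive polynomial, and $f_{m,t}$ is either $n_d(\cdot;\mu_{m,t},\Omega_m)$ or $t_d(\cdot;\mu_{m,t},\omega_{m,t}\Omega_m,\nu_m+dp)$, where $\nu_m>2$ and
\begin{equation}\label{eq:omega}
\omega_{m,t}=\frac{\nu_m-2+(\by_{t-1}-\bar{\by}_m)'\Sigma_{m,p}^{-1}(\by_{t-1}-\bar{\by}_m)}{\nu_m-2+dp}.
\end{equation}
In (\ref{eq:omega}), $\bar{\by}_m$ and $\Sigma_{m,p}$ are the stationary mean and covariance matrix of $p$ consecutive observations from regime $m$.

Under any mechanism, the density of $y_t$ given $\F_{t-1}$ is
\begin{equation}
f_t=\sum_{m=1}^M\alpha_{m,t}f_{m,t},\qquad \alpha_{m,t}=\Prb(s_t=m|\F_{t-1}).
\end{equation}
Two mechanisms are \emph{equivalent} if they give the observations the same law. By linear independence, this happens exactly when they have the same mixing weights $\alpha_{m,t}$. A quantity is \emph{identified} if all equivalent mechanisms give it the same value. Until Section~\ref{sec:est}, we treat the regime densities and the impact vector of the shock as known. For Gaussian and Student's $t$ regimes, the densities follow from the identifiability of finite mixtures (Holzmann, Munk, and Gneiting, 2006), and the impact vector follows from the usual SVAR restrictions.

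Fix a date $t$, a history and a shock $j$, and drop the subscript $t$ where possible. The impact vector in regime $m$ is $b_m=B_me_j$, and the \emph{equation of the shock} is the function $y\mapsto e_j'B_m^{-1}(y-\mu_m)$. Let the outcome $Y$ be a function of the observations up to time $t+h$, $h\ge1$. Let $Y(y)$ be its value when $y_t$ is replaced by $y$ and the system is run forward with the same $U$ and the same later shocks. The causal response function in regime $m$ is
\begin{equation}
g_m(y)=\E[Y(y)|s_t=m,\F_{t-1}]=\E[Y|y_t=y,s_t=m,\F_{t-1}],
\end{equation}
where the second equality follows from Condition~\ref{cond}(a). It includes every effect that runs through later regime switches.

A \emph{weighted effect} of the shock is
\begin{equation}\label{eq:theta}
\theta=\sum_{m=1}^M\alpha_m\int K_m(y)\,\partial_{b_m}g_m(y)\,dy.
\end{equation}
The weights $K_m$ are nonnegative, integrable and not all zero. Each is absolutely continuous on a.e.\ line parallel to $b_m$, and $\partial_{b_m}K_m$ is integrable. The weights may depend on the history and on the law of the observations, but not otherwise on the mechanism. Dividing $\theta$ by $\sum_m\alpha_m\int K_m$ gives a convex average of marginal causal effects. Integration by parts (Lemma~\ref{lem:parts}) gives
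\begin{equation}\label{eq:thetak}
\theta=\E[k_{s_t}(y_t)Y|\F_{t-1}],\qquad k_m=-\partial_{b_m}K_m/f_m.
\end{equation}
We take (\ref{eq:thetak}) as the definition when $g_m$ is not smooth. In either case, $\theta\ge0$ if every $g_m$ is nondecreasing along $b_m$.

We assume that $Y$ is bounded or is an element of $y_{t+h}$. In the second case we also assume that $\mu_{m,t}$ and $B_{m,t}$ grow at most linearly in $\by_{t-1}$, as they do for G-StMVAR regimes, and that $\int(1+\|y\|)|k_m|f_m<\infty$. Then (\ref{eq:thetak}) is finite under every mechanism.

The GIRF to a shock of size $\delta>0$ is
\begin{equation}\label{eq:girf}
\sum_{m=1}^M\alpha_m\int\{g_m(y+\delta b_m)-g_m(y)\}f_m(y)\,dy.
\end{equation}
It is the weighted effect with $K_m(y)=\int_0^\delta f_m(y-ub_m)\,du$, for which $k_m(y)=f_m(y-\delta b_m)/f_m(y)-1$. Conditioning on the shock lying in an interval, instead of shifting it, also gives an expectation of the form in (\ref{eq:thetak}).

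\section{Sharp Bounds for Impulse Responses}\label{sec:bounds}
The data determine the probabilities of the current regime and of each later regime, but not how the two are coupled. For probability vectors $q$ and $\alpha$, let $\Pi(q,\alpha)$ be the set of nonnegative $(M\times M)$ matrices with row sums $q$ and column sums $\alpha$. Write $\boldsymbol\alpha_u=(\alpha_{1,u},...,\alpha_{M,u})$. For $\pi\in\Pi(q,\boldsymbol\alpha_u)$, define the probability vector $q^\pi(y)$ by $q^\pi_m(y)=\sum_n\pi_{mn}f_{n,u}(y)/f_u(y)$. Set
\begin{equation}\label{eq:bellman}
\overline V_{t+h}(q)=Y\sum_mq_mk_m(y_t),\qquad
\overline V_{u-1}(q)=\max_{\pi\in\Pi(q,\boldsymbol\alpha_u)}\E\big[\overline V_u(q^\pi(y_u))\big|\F_{u-1}\big]
\end{equation}
for $u=t+h,...,t+1$, and define $\underline V_u$ in the same way with minima. Let $\xi$ be the vector of filtered probabilities $\xi_m=\alpha_{m,t}f_{m,t}(y_t)/f_t(y_t)$. Finally, let
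\[
\gamma_n=\int\E[Y|\F_t,y_{t+1}=y]\,f_{n,t+1}(y)\,dy
\]
be the forecast of $Y$ when $y_{t+1}$ is drawn from regime $n$. All these quantities are determined by the law of the observations.

\begin{theorem}\label{thm:bounds}
Suppose Condition~\ref{cond} holds, and let $\theta=\E[k_{s_t}(y_t)Y|\F_{t-1}]$ for given functions $k_m\in L^1(f_m)$.
\begin{enumerate}[label=(\roman*)]
\item The values of $\theta$ over all equivalent mechanisms form the closed interval with endpoints $\E[\underline V_t(\xi)|\F_{t-1}]$ and $\E[\overline V_t(\xi)|\F_{t-1}]$.
\item Suppose that, almost surely, the mixing weights at times $t$ and $t+1$ are positive and $\gamma_1,...,\gamma_M$ are not all equal. Then $\theta$ is identified if and only if $k_1=\cdots=k_M$ a.e.
\end{enumerate}
\end{theorem}

For $h=1$, the bounds are the expected minimum and maximum of $\sum_{m,n}\pi_{mn}k_m(y_t)\gamma_n$ over $\pi\in\Pi(\xi,\boldsymbol\alpha_{t+1})$. They are found by matching the values $k_m$ and $\gamma_n$ in opposite order and in the same order. The G-StMVAR model selects the independent coupling $\pi=\xi\boldsymbol\alpha_{t+1}'$. Any other coupling, used at every date, defines a Markov-switching model with transition probabilities $\pi_{mn}/\xi_m$ and exactly the same likelihood. These probabilities need only depend on the last $p+1$ observations. The causal reading of the G-StMVAR responses therefore rests on an exclusion restriction that the data cannot confirm.

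With Gaussian regimes, the GIRF has $k_m(y)=\exp\{\delta e_j'B_m^{-1}(y-\mu_m)-\delta^2/2\}-1$. Under the conditions of part (ii), it is identified if and only if the equation of the shock does not switch. Part (ii) also shows that an effect confined to one regime is not identified, since it has $k_m=0$ for the other regimes.

\section{Identification of Causal Effects by Heteroskedasticity}\label{sec:main}
Call $k$ a \emph{causal instrument} if there are weights as in (\ref{eq:theta}) such that
\begin{equation}\label{eq:instrument}
kf_m=-\partial_{b_m}K_m,\qquad m=1,...,M.
\end{equation}
The observable moment $\E[k(y_t)Y|\F_{t-1}]$ is then a weighted effect under every mechanism. Under the conditions of Theorem~\ref{thm:bounds}(ii), every identified weighted effect arises in this way. The question is whether a causal instrument exists.

In this section, the impact vectors have a common direction: $b_m=\sigma_mb$ with $\sigma_m>0$. This holds under the decomposition $\Omega_m=W\Lambda_mW'$ used for identification by heteroskedasticity, with $b$ the $j$th column of $W$. For a Gaussian regime, $\sigma_m^2$ is then the $j$th diagonal element of $\Lambda_m$. We express the weights in terms of $\partial_b$, which only rescales them.

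Choose $\ell$ with $\ell'b=1$, and write $y=z+xb$ with $x=\ell'y$. Each $z$ labels a line parallel to $b$, along which only the shock of interest varies. Let $c=c(z)$ be a measurable function, which may also depend on the history.

\begin{assumption}\label{as:sep}
On a.e.\ line, the only linear combination of the functions $x\mapsto f_m(z+xb)$ that is nonpositive for $x<c$ and nonnegative for $x>c$ is the zero function.
\end{assumption}

Let $\bar f=\sum_mf_m$, $r=(f_1,...,f_M)/\bar f$ and $w=\tanh(x-c)$. On each line, let $\beta(z)$ be the minimizer of smallest norm of the convex function
\begin{equation}\label{eq:J}
J(\beta)=\int\exp\{-w\,\beta'r(z+xb)\}\,\bar f(z+xb)\,dx,
\end{equation}
and define
\begin{equation}\label{eq:k}
k(y)=w\exp\{-w\,\beta(z)'r(y)-\|\beta(z)\|\}.
\end{equation}
The mixing weights do not enter this definition.

\begin{theorem}\label{thm:main}
Suppose Condition~\ref{cond} holds and $b_m=\sigma_mb$ with $\sigma_m>0$.
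\begin{enumerate}[label=(\roman*)]
\item Under Assumption~\ref{as:sep}, $\beta(z)$ exists, and (\ref{eq:k}) is a causal instrument with $|k|\le1$ and $K_m>0$ a.e. Hence, for every switching mechanism, horizon and outcome,
\begin{equation}\label{eq:main}
\E[k(y_t)Y|\F_{t-1}]=\sum_{m=1}^M\alpha_m\int K_m(y)\,\partial_bg_m(y)\,dy,
\end{equation}
where $K_m(y)=\int_0^\infty(kf_m)(y+ub)\,du$. Conversely, Assumption~\ref{as:sep} holds if some causal instrument has the sign of $x-c$ a.e.
\item Assumption~\ref{as:sep} holds for every $c$ if, on a.e.\ line, each ratio $f_n/f_m$ is constant, tends to zero at both ends, or tends to infinity at both ends.
\item If some ratio $f_n/f_m$ is strictly monotone on a.e.\ line, there is no causal instrument. If $M=2$, or if all regimes are Gaussian, a causal instrument exists in every other case.
\end{enumerate}
\end{theorem}

The idea is easiest to see with two Gaussian regimes. If the shock has the same variance in both but its equation shifts, a larger $x$ always favors the same regime. Any increase in the outcome can then be attributed to the regime. If the variances differ, the likelihood ratio first rises and then falls. Two values of $x$ on opposite sides of its peak carry the same information about the regime, so the difference in outcomes between them is causal. With more regimes such pairs need not exist, and (\ref{eq:k}) instead balances all the regimes across the two half-lines.

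\begin{corollary}\label{cor:gst}
Let the impact direction be common.
\begin{enumerate}[label=(\alph*)]
\item With Gaussian regimes, a causal instrument exists if and only if $\sigma_m\ne\sigma_n$ for every two regimes in which the equation of the shock differs.
\item With G-StMVAR regimes, Assumption~\ref{as:sep} holds for every $c$ if the Gaussian regimes have distinct $\sigma_m$ and the Student's $t$ regimes have distinct $\nu_m$.
\item With two G-StMVAR regimes, at least one of which is Student's $t$, a causal instrument always exists.
\end{enumerate}
\end{corollary}

For example, the estimated Euro area regimes of Virolainen (2021), with $3.40$ and $12.89$ degrees of freedom, satisfy part (b). For two Gaussian regimes, there is also an instrument in closed form that weights each regime by its true probability.

\begin{corollary}\label{cor:closed}
Let $M=2$, with Gaussian regimes, a common impact direction and $\sigma_1<\sigma_2$. Let $\varphi_m(x)$ be the density of $x$ given $z$ in regime $m$. Let $\varphi_1/\varphi_2$ attain its maximum $R$ at $v$, and put $D=\sigma_1^{-2}-\sigma_2^{-2}$, $\tau_1^2=(1-R^{-2/3})/D$ and $\tau_2^2=(R^{2/3}-1)/D$. Then
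\begin{equation}\label{eq:closed}
k(y)=\frac{(x-v)\,n_1(x;v,\tau_m^2)}{\tau_m^2\,\varphi_m(x)}
\end{equation}
does not depend on $m$, and it is a causal instrument whose weights $K_1$ and $K_2$ are probability densities.
\end{corollary}

If the regimes are linear VARs, the switching is exogenous and $Y$ is an element of $y_{t+h}$, then each $g_m$ is affine. In that case (\ref{eq:closed}) returns the ordinary impulse response $\sum_m\alpha_m\partial_bg_m$. Under endogenous switching, the same formula returns a convex average of the nonlinear effects.

Theorem~\ref{thm:main} has four further uses.

\emph{Effects on the regime.} The identity (\ref{eq:main}) also holds for $Y=1\{s_{t+h}=n\}$. Its left side then equals $\E[k(y_t)\alpha_{n,t+h}|\F_{t-1}]$, which is identified. One can therefore learn whether a shock changes the probability of a later regime, without a model for the switches.

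\emph{State dependence.} The instrument may be multiplied by any bounded nonnegative function of $z$ and the history. Effects conditional on the initial values are thus identified. The weights vary with the history, which must be kept in mind when states are compared.

\emph{Recursive identification.} Let each $B_m$ be lower triangular with a positive diagonal, and let the shocks have independent components. The directions $b_m$ may then differ, but their first $j$ coordinates are all proportional to $e_j$. Apply the theorem to the first $j$ variables, and multiply each weight by the conditional density of the other variables in that regime. This density is constant along $b_m$, so (\ref{eq:instrument}) holds for the full system.

\emph{Nonparametric regimes.} Assumption~\ref{as:sep} depends on the regime densities only through their span. Suppose an $\F_{t-1}$-measurable variable $\varsigma$, such as a discretized distant lag, takes $M$ values, and the matrix $[\Prb(s_t=m|\varsigma=i,\by_{t-1})]_{i,m}$ is nonsingular. The $M$ observable densities of $y_t$ given $(\varsigma=i,\by_{t-1})$ then have that same span. They can replace $f_1,...,f_M$ in (\ref{eq:J}) and (\ref{eq:k}). The resulting $k$ has the sign of $x-c$ and integrates to zero against each $f_m$ on a.e.\ line, which is all that the proof of (\ref{eq:main}) uses. Given $b$, no parametric form is then needed, and $\varsigma$ may affect the outcome freely.

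\section{Regime-Specific Impact Vectors}\label{sec:two}
A common impact direction is a substantial restriction. With two Gaussian regimes, we can remove it and still decide exactly when a weighted effect is identified. Define
\begin{equation}
\Delta_{mn}=b_m'(\Omega_2^{-1}-\Omega_1^{-1})b_n,\qquad m,n=1,2.
\end{equation}

\begin{theorem}\label{thm:two}
Let $M=2$, with Gaussian regimes and linearly independent impact vectors $b_1$ and $b_2$. A causal instrument exists if and only if
\begin{equation}\label{eq:kappa}
\kappa^2\Delta_{11}>\kappa\Delta_{12}>\Delta_{22}\quad\text{for some }\kappa>0.
\end{equation}
The weights can then be taken proportional to Gaussian densities. Condition (\ref{eq:kappa}) always holds if $B_1$ and $B_2$ are lower triangular with positive diagonals.
\end{theorem}

The condition does not involve the conditional means. It fails when $\Omega_1=\Omega_2$, and also on the open set where $\Delta_{12}<0<\Delta_{22}$. A change in the covariance matrix is thus necessary but not sufficient. Under recursive identification, Theorems~\ref{thm:main} and~\ref{thm:two} together leave only one case without a causal instrument: the two impact vectors are equal, but the equation of the shock switches.

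\section{Estimation}\label{sec:est}
Consider G-StMVAR regimes of known number and type, with a common impact direction. Let $\vartheta$ collect the parameters $\phi_m$, $A_{m,i}$, $\Omega_m$ and $\nu_m$. A likelihood would require the switching mechanism, so we use moment conditions that hold in each regime separately.

Let $\boldsymbol f(y)$ be the vector of regime densities given $\by_{t-1}$ at the parameter $\vartheta$, and let $\Gamma=\int\boldsymbol f\boldsymbol f'\,dy$. For $u=(u_1,u_2)\in\mathbb R^d\times\mathbb R^{dp}$, define
\begin{equation}\label{eq:rho}
\rho_t(u;\vartheta)=\chi_0(\by_{t-1})\,e^{iu_2'\by_{t-1}}\Big\{e^{iu_1'y_t}-\boldsymbol f(y_t)'\Gamma^{-1}\int e^{iu_1'y}\boldsymbol f(y)\,dy\Big\}.
\end{equation}
Following the approach of Carrasco and Florens (2000) to a continuum of moments, let $\hat\vartheta$ minimize
\[
\int\Big|T^{-1}\sum_{t=1}^T\rho_t(u;\vartheta)\Big|^2n_{d(p+1)}(u;0,I)\,du
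\]
over a parameter set $\Theta$.

Next, let $x_t=\ell'y_t$ for a fixed $\ell$, and let $z_t=y_t-x_tb(\vartheta)$. Define $k_t(\vartheta)$ as (\ref{eq:k}) evaluated at $\vartheta$, with the factor $\exp\{-\|\beta(z)\|\}$ replaced by $\chi(z_t,\by_{t-1})$. The functions $\chi_0$ and $\chi$ are chosen by the user, and $\chi$ may select the initial states of interest. With $Y_t$ an element of $y_{t+h}$, the estimator and its target are
\begin{equation}
\hat\theta=\frac{\sum_{t=1}^Tk_t(\hat\vartheta)Y_t}{\sum_{t=1}^Tk_t(\hat\vartheta)x_t},\qquad
\theta_0=\frac{\E[k_t(\vartheta_0)Y_t]}{\E[k_t(\vartheta_0)x_t]}.
\end{equation}
This is a local projection of $Y_t$ on $x_t$ with the instrument $k_t$. Since $\partial_bx=1$, the denominator of $\theta_0$ is the expected total weight. By Theorem~\ref{thm:main}, $\theta_0$ is a convex average of the causal effects $\partial_bg_m$.

\begin{assumption}\label{as:est}
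\
\begin{enumerate}[label=(\alph*)]
\item The true value $\vartheta_0$ is an interior point of a compact set $\Theta$ of admissible values that contains no other relabelling of $\vartheta_0$. Throughout $\Theta$, the Gaussian regimes have distinct $\Omega_m$ and the Student's $t$ regimes have distinct $\nu_m$.
\item At $\vartheta_0$, the Gaussian regimes have distinct $\sigma_m$, and the Student's $t$ regimes have distinct coefficients $(\phi_m,A_{m,1},...,A_{m,p})$.
\item The function $b(\vartheta)$ is continuously differentiable near $\vartheta_0$, $\ell'b(\vartheta)=1$, and $b(\vartheta_0)$ is the impact direction. The cut point $c$ is a continuously differentiable function of $(z,\by_{t-1},\vartheta)$.
\item The functions $\chi_0$ and $\chi$ are smooth, nonnegative and compactly supported. Moreover, $\E[\chi(z_t,\by_{t-1})]>0$ at $\vartheta_0$, and $\Prb(s_t=m,\chi_0(\by_{t-1})>0)>0$ for every $m$.
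\end{enumerate}
\end{assumption}

When $M=2$, the requirement on $b(\vartheta)$ is met by an eigenvector of $\Omega_2\Omega_1^{-1}$ that belongs to a simple eigenvalue and is not orthogonal to $\ell$.

\begin{theorem}\label{thm:est}
Suppose Condition~\ref{cond} and Assumption~\ref{as:est} hold, and $(s_t,y_t)$ is strictly stationary and ergodic with $\E\|y_t\|^2<\infty$. Then $\hat\vartheta\to\vartheta_0$ and $\hat\theta\to\theta_0$ almost surely. Suppose also that, for some $\eta>0$, $\E\|y_t\|^{2+\eta}<\infty$ and the strong mixing coefficients of $(s_t,y_t)$ satisfy $\sum_na(n)^{\eta/(2+\eta)}<\infty$. Then $T^{1/2}(\hat\theta-\theta_0)\overset{d}{\to}N(0,V)$, where $V$ is the long-run variance of the process (\ref{eq:influence}).
\end{theorem}

No smoothness, finite memory or parametric form is required of the switching mechanism. The theorem is asymptotic, and it gives no assurance of precision in a short sample. In particular, the instrument can be weak when the regimes differ greatly in mean and only slightly in variance.

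\section{Conclusion}
We studied structural mixture VARs in which the law of the hidden regime is unrestricted. Their generalized impulse responses are typically only partially identified, and we derived the sharp bounds. Heteroskedasticity nevertheless identifies a positively weighted average of the causal effects at every horizon, including the effects on later regimes. For Gaussian regimes with a common impact direction the condition is necessary and sufficient, and for two Gaussian regimes we also characterized the case of nonparallel impact vectors.

Two identification questions remain open. With three or more non-Gaussian regimes, we have an exact condition only for instruments that change sign once along each line. With three or more regimes and differing impact directions, we have treated only recursive identification. We have also not studied the efficient choice of the instrument or its performance in data.

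\section*{References}
{\small
\begin{description}[itemsep=0pt,font=\normalfont]
\item Albert, A. and Anderson, J. A. (1984). On the existence of maximum likelihood estimates in logistic regression models. \emph{Biometrika}, 71, 1--10.
\item Aliprantis, C. D. and Border, K. C. (2006). \emph{Infinite Dimensional Analysis}, 3rd edition. Springer.
\item Blandhol, C., Bonney, J., Mogstad, M., and Torgovitsky, A. (2022). When is TSLS actually LATE? NBER Working Paper 29709.
\item Bonhomme, S. (2012). Functional differencing. \emph{Econometrica}, 80, 1337--1385.
\item Carlson, J. and Shephard, N. (2026). When are time series predictions causal? The potential system and dynamic causal effects. arXiv:2603.20394.
\item Carrasco, M. and Florens, J.-P. (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory}, 16, 797--834.
\item Chang, Y., Choi, Y., and Park, J. Y. (2017). A new approach to model regime switching. \emph{Journal of Econometrics}, 196, 127--143.
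\item D'Amour, A. (2019). On multi-cause approaches to causal inference with unobserved confounding. \emph{Proceedings of AISTATS}.
\item Duffy, J. A. and Mavroeidis, S. (2026). Identification in (endogenously) nonlinear SVARs is easier than you think. arXiv:2604.07718.
\item Filardo, A. J. (1994). Business-cycle phases and their transitional dynamics. \emph{Journal of Business \& Economic Statistics}, 12, 299--308.
\item Gonçalves, S., Herrera, A. M., Kilian, L., and Pesavento, E. (2024). State-dependent local projections. \emph{Journal of Econometrics}, 244.
\item Hainmueller, J. (2012). Entropy balancing for causal effects. \emph{Political Analysis}, 20, 25--46.
\item Hamilton, J. D. (1989). A new approach to the economic analysis of nonstationary time series and the business cycle. \emph{Econometrica}, 57, 357--384.
\item Holzmann, H., Munk, A., and Gneiting, T. (2006). Identifiability of finite mixtures of elliptical distributions. \emph{Scandinavian Journal of Statistics}, 33, 753--763.
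\item Hu, Y. and Shum, M. (2012). Nonparametric identification of dynamic models with unobserved state variables. \emph{Journal of Econometrics}, 171, 32--44.
\item Ibragimov, I. A. (1962). Some limit theorems for stationary processes. \emph{Theory of Probability and Its Applications}, 7, 349--382.
\item Kalliovirta, L., Meitz, M., and Saikkonen, P. (2016). Gaussian mixture vector autoregression. \emph{Journal of Econometrics}, 192, 485--498.
\item Kim, C.-J., Piger, J., and Startz, R. (2008). Estimation of Markov regime-switching regression models with endogenous switching. \emph{Journal of Econometrics}, 143, 263--273.
\item Kolesár, M. and Plagborg-Møller, M. (2025). Dynamic causal effects in a nonlinear world: the good, the bad, and the ugly. \emph{Journal of Business \& Economic Statistics}; arXiv:2411.10415.
\item Koop, G., Pesaran, M. H., and Potter, S. M. (1996). Impulse response analysis in nonlinear multivariate models. \emph{Journal of Econometrics}, 74, 119--147.
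\item Lanne, M., Lütkepohl, H., and Maciejowska, K. (2010). Structural vector autoregressions with Markov switching. \emph{Journal of Economic Dynamics and Control}, 34, 121--131.
\item Miao, W., Geng, Z., and Tchetgen Tchetgen, E. J. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika}, 105, 987--993.
\item Rambachan, A. and Shephard, N. (2021). When do common time series estimands have nonparametric causal meaning? Working paper.
\item Rigobon, R. (2003). Identification through heteroskedasticity. \emph{Review of Economics and Statistics}, 85, 777--792.
\item Sims, C. A. and Zha, T. (2006). Were there regime switches in U.S. monetary policy? \emph{American Economic Review}, 96, 54--81.
\item Virolainen, S. (2021). Gaussian and Student's $t$ mixture vector autoregressive model with application to the effects of the Euro area monetary policy shock. arXiv:2109.13648.
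\item Virolainen, S. (2026). A fully nonlinear structural vector autoregressive model identified via independent innovation analysis. arXiv:2608.03486.
\item Winkler, V. (2026). State-dependent local projections and vector autoregressions. arXiv:2601.01622.
\item Yitzhaki, S. (1996). On using linear regressions in welfare economics. \emph{Journal of Business \& Economic Statistics}, 14, 478--486.
\item Yu, F. (2026). Identification and estimation of optimal continuous treatment effects. arXiv:2609.19031.
\end{description}}

\begin{appendices}

\section{Two Lemmas}\label{ap:lemmas}

\begin{lemma}\label{lem:parts}
Let $K\ge0$ be absolutely continuous on $\mathbb R$, with $K$ and $K'$ integrable. Let $gK'$ be integrable. If $g$ is monotone, or is locally absolutely continuous with $Kg'$ integrable, then $-\int gK'\,dx=\int K\,dg$.
\end{lemma}

\begin{proof}
The assumptions give $K(\pm\infty)=0$. For bounded $g$, integrate by parts. In general, truncate $g$ at $\pm N$ and let $N\to\infty$. Use dominated convergence on the left, and monotone or dominated convergence on the right.
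\end{proof}

\begin{lemma}\label{lem:indep}
Let $\varphi_i$ be finitely many distinct Gaussian densities on $\mathbb R^d$, and let $P_i$ be polynomials. Let $Q_l$ be finitely many positive quadratic polynomials with positive definite quadratic parts, no two of them proportional. Let each $H_l$ have one of the forms
\[
\sum_\iota c_\iota Q_l^{-a_\iota}\qquad\text{or}\qquad Q_l^{-a-1}(P+c\,Q_l\log Q_l),
\]
where the $a_\iota$ are distinct and positive, $a>1$, and $P$ is a polynomial of degree at most two. If $\sum_iP_i\varphi_i+\sum_lH_l=0$, then all the coefficients $P_i$, $c_\iota$, $P$ and $c$ vanish. In particular, distinct Gaussian and Student's $t$ densities are linearly independent.
\end{lemma}

\begin{proof}
Restrict the identity to a real line on which no two of the $Q_l$, and no two of the $\varphi_i$, are proportional. Such lines are dense. On the line, each $Q_l$ has two simple nonreal roots, and it shares neither of them with another $Q_{l'}$.

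Continue the identity analytically along a path that approaches a root $x_0$ of $Q_l$ radially and avoids the other roots. All other terms stay bounded, so $H_l$ does too. In the first form, this forces the $c_\iota$ to vanish, starting from the largest exponent. In the second form, it gives $P+cQ_l\log Q_l=o(|x-x_0|^2)$. Hence $P(x_0)=0$. Dividing by $x-x_0$ then gives $c=0$. So $P$ has a zero of order greater than two, and it vanishes on the line.

What remains is $\sum_iP_i\varphi_i=0$ on the line. As $x\to\infty$, each ratio of two of the $\varphi_i$ grows or decays at least exponentially, so each $P_i$ vanishes on the line. Since the lines are dense, all the polynomials vanish identically.

For the last claim, write each Student's $t$ density as a multiple of $Q^{-a}$ with $\min Q=1$, and group the densities by $Q$.
\end{proof}

\section{Proofs}\label{ap:proofs}

\subsection{Proof of Theorem~\ref{thm:bounds}}
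\textbf{Proof of (i).} Take any equivalent mechanism. For $u\ge t$, let $q_{m,u}=\Prb(s_t=m|\F_u)$, so that $q_t=\xi$. For $u>t$, let $\pi_{mn,u}=\Prb(s_t=m,s_u=n|\F_{u-1})$. Then $\pi_u\in\Pi(q_{u-1},\boldsymbol\alpha_u)$. Given $(s_t,s_u,\F_{u-1})$, the density of $y_u$ is $f_{s_u,u}$. Bayes' rule therefore gives $q_u=q^{\pi_u}(y_u)$. Also,
\begin{equation}\label{eq:thetaq}
\theta=\E\Big[Y\sum_mq_{m,t+h}\,k_m(y_t)\Big|\F_{t-1}\Big].
\end{equation}
Backward induction in (\ref{eq:bellman}) shows that $\theta$ lies between the stated endpoints.

Conversely, take any $\F_{u-1}$-measurable matrices $\pi_u\in\Pi(q_{u-1},\boldsymbol\alpha_u)$, $u=t+1,...,t+h$, where $q_t=\xi$ and $q_u=q^{\pi_u}(y_u)$. Let $U$ be a sequence of independent uniform variables, one for each date. At these $h$ dates, draw $s_u=n$ with probability $\pi_{mn,u}/q_{m,u-1}$ when $s_t=m$. At all other dates, draw $s_u$ from $\boldsymbol\alpha_u$. By induction, $\Prb(s_u=n|\F_{u-1})=\alpha_{n,u}$ for all $u$, and $\Prb(s_t=m|\F_u)=q_{m,u}$ for $t\le u\le t+h$. This mechanism is therefore equivalent, and (\ref{eq:thetaq}) holds for it.

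The set $\Pi(q,\alpha)$ is nonempty and compact, and it varies continuously with $(q,\alpha)$. Moreover, $|\overline V_u|\le\max_m|k_m(y_t)|\,\E[|Y|\,|\F_u]$. Dominated convergence and backward induction show that the maximand in (\ref{eq:bellman}) is continuous in $\pi$ and that $\overline V_u$ is continuous in $q$. A function that is measurable in one argument and continuous in the other has a measurable maximizer over a measurable correspondence with nonempty compact values (Aliprantis and Border, 2006, Theorem 18.19). Hence the upper endpoint is attained, and the same argument applies to the lower one.

Finally, choose between the two extremal mechanisms by an independent coin included in $U$. The observations have the same law under both, so the coin is independent of them. This gives every intermediate value.

\textbf{Proof of (ii).} If $k_m=k$ for all $m$, then $\theta=\E[k(y_t)Y|\F_{t-1}]$ is identified. For the converse, use an arbitrary coupling $\pi$ at date $t+1$, and the independent coupling $q_{u-1}\boldsymbol\alpha_u'$ at the later dates. The independent coupling leaves $q$ unchanged, so (\ref{eq:thetaq}) becomes
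\[
\theta=\E\Big[\sum_{m,n}\pi_{mn}k_m(y_t)\gamma_n\Big|\F_{t-1}\Big].
\]
The matrix $\xi\boldsymbol\alpha_{t+1}'$ has positive entries. Adding a small multiple of $(e_m-e_{m'})(e_n-e_{n'})'$ to it gives another coupling, and it changes the sum by that multiple of $(k_m-k_{m'})(\gamma_n-\gamma_{n'})$. The maximum over $\pi$ thus exceeds the minimum wherever the $k_m(y_t)$ are not all equal. If this happens on a set of positive measure, $\theta$ is not identified. $\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}}
\textbf{Proof of (i).} Fix a line on which Assumption~\ref{as:sep} holds and $\int\bar f\,dx<\infty$. Let $S$ be the span of $r_1,...,r_M$ as functions on this line. The criterion (\ref{eq:J}) depends on $\beta$ only through $\phi=\beta'r\in S$. It is finite and strictly convex on $S$.

Let $\phi\in S$ be nonzero. Assumption~\ref{as:sep}, applied to $\phi\bar f$, shows that $w\phi<0$ at some point, and hence on an interval. The criterion at $u\phi$ therefore tends to infinity as $u\to\infty$. A finite convex function on a finite-dimensional space that tends to infinity along every ray attains its minimum. Thus $\beta(z)$ exists. It is measurable, being the limit of the unique minimizers of $J(\beta)+\|\beta\|^2/n$ as $n\to\infty$.

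Since $w$ and $r$ are bounded, we may differentiate under the integral. As $r_m\bar f=f_m$, the first-order conditions read
\begin{equation}\label{eq:balance}
\int(kf_m)(z+xb)\,dx=0,\qquad m=1,...,M.
\end{equation}
Also $|k|\le1$, because $|w|\le1$ and $\|r\|\le1$.

The function $k$ has the sign of $x-c$. For $x\ge c$, the weight $K_m=\int_x^\infty kf_m$ is therefore positive. For $x<c$, (\ref{eq:balance}) gives $K_m=-\int_{-\infty}^xkf_m$, which is positive too. By Fubini's theorem and (\ref{eq:balance}),
\[
\int K_m\,dx=\int(x-c)kf_m\,dx=\int xkf_m\,dx\le\int|x|f_m\,dx.
\]
The regime densities have finite means, so $K_m$ is integrable on $\mathbb R^d$. As $-\partial_bK_m=kf_m$, the function $k$ is a causal instrument, and (\ref{eq:main}) is (\ref{eq:thetak}).

Conversely, every causal instrument satisfies (\ref{eq:balance}) on a.e.\ line. If it has the sign of $x-c$, its integral against a nonzero combination of the kind excluded by Assumption~\ref{as:sep} would be positive. This contradicts (\ref{eq:balance}).

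\textbf{Proof of (ii).} On a given line, merge the densities that are proportional. The remaining ones are strictly ordered by their tails, and the order is the same at both ends. A nonzero linear combination is asymptotic to its dominant term at both ends. It thus has the same strict sign at both ends, so it cannot be nonpositive to the left of $c$ and nonnegative to the right.

\textbf{Proof of (iii).} Let $L=f_n/f_m$ be strictly monotone on a.e.\ line, and let $k$ be a causal instrument. By (\ref{eq:balance}) and Lemma~\ref{lem:parts},
\[
0=\int kf_n\,dx=\int L\,kf_m\,dx=\int K_m\,dL
\]
on a.e.\ line. Since $K_m$ is continuous and nonnegative there, $K_m=0$. Then $k=0$ a.e., and all the weights vanish, a contradiction.

Suppose next that all regimes are Gaussian. Then
\begin{equation}\label{eq:score}
\partial_b\log f_m(y)=-\sigma_m^{-1}e_j'B_m^{-1}(y-\mu_m),\qquad\partial_b^2\log f_m=-\sigma_m^{-2}.
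\end{equation}
If $\sigma_m\ne\sigma_n$, the ratio $f_n/f_m$ has the same limit, zero or infinity, at both ends of every line. If $\sigma_m=\sigma_n$, then $\partial_b\log(f_n/f_m)$ is an affine function of $z$ alone. It vanishes identically when the equation of the shock is the same in the two regimes, and the ratio is then constant on each line. Otherwise it is nonzero for a.e.\ $z$, and the ratio is strictly monotone on a.e.\ line. If this last case occurs for no pair of regimes, parts (ii) and (i) give a causal instrument.

Finally, let $M=2$, and suppose that $L=f_2/f_1$ fails to be strictly monotone on a set of lines of positive measure. By continuity, on each such line there are rationals $x_1<c<x_2$ for which one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item $L(x_1)-L(c)$ and $L(x_2)-L(c)$ have the same strict sign;
\item $L$ is constant on $[x_1,x_2]$ and $c=(x_1+x_2)/2$.
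\end{enumerate}
One triple and one alternative then apply on a set of lines of positive measure. We define $k$ on those lines and put $k=0$ elsewhere.

In case (1), a combination that is nonpositive to the left of $c$ and nonnegative to the right vanishes at $c$. It is therefore a multiple of $f_1(L-L(c))$, and its signs at $x_1$ and $x_2$ force the multiple to be zero. The construction in part (i) applies on these lines. In case (2), take $k=\operatorname{sign}(x-c)\min_{[x_1,x_2]}f_1/f_1$ on $[x_1,x_2]$, and zero outside this interval. This $k$ is bounded by one and satisfies (\ref{eq:balance}). Its weights are nonnegative and integrable by the argument in part (i). $\blacksquare$

\subsection{Proofs of Corollaries~\ref{cor:gst} and~\ref{cor:closed}}
Part (a) of Corollary~\ref{cor:gst} follows from Theorem~\ref{thm:main}(iii) and the discussion of (\ref{eq:score}). Along a line, a Gaussian log-density is asymptotic to $-x^2/(2\sigma_m^2)$. A Student's $t$ density is asymptotic to a constant times $|x|^{-(\nu_m+dp+d)}$, with the same constant at both ends. Part (b) thus follows from Theorem~\ref{thm:main}(ii). In part (c), the ratio has the same limit at both ends, so it is not strictly monotone, and Theorem~\ref{thm:main}(iii) applies.

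For Corollary~\ref{cor:closed}, note that $\varphi_m$ is a normal density with variance $\sigma_m^2$. Hence $\varphi_1/\varphi_2=R\exp\{-D(x-v)^2/2\}$ with $R\ge\sigma_2/\sigma_1>1$. The definitions give $(\tau_2/\tau_1)^3=R$ and $\tau_1^{-2}-\tau_2^{-2}=D$, so that
\[
\frac{\tau_1^{-2}n_1(x;v,\tau_1^2)}{\tau_2^{-2}n_1(x;v,\tau_2^2)}=\frac{\varphi_1(x)}{\varphi_2(x)}.
\]
Thus (\ref{eq:closed}) does not depend on $m$. Put $K_m=f_m\,n_1(x;v,\tau_m^2)/\varphi_m(x)$, which is a probability density. The factor $f_m/\varphi_m$ is constant on each line, so $-\partial_bK_m=kf_m$. Finally, $\int(1+\|y\|)|k|f_m<\infty$, because $\tau_m$ is bounded away from zero and $v$ is affine in $z$. $\blacksquare$

\subsection{Proof of Theorem~\ref{thm:two}}
Write $P_m=\Omega_m^{-1}$.

\textbf{Sufficiency.} Let $\kappa$ satisfy (\ref{eq:kappa}), and put $a_1=\kappa b_1$, $a_2=b_2$ and $u=a_1-a_2\ne0$. Choose a symmetric matrix $S$ with $Su=P_2a_2-P_1a_1$. Then $(P_1+S)u=(P_2-P_1)a_2$ and $(P_2+S)u=(P_2-P_1)a_1$, so that
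\[
u'(P_1+S)u=\kappa\Delta_{12}-\Delta_{22}>0,\qquad u'(P_2+S)u=\kappa^2\Delta_{11}-\kappa\Delta_{12}>0.
\]
Add to $S$ a large multiple of the orthogonal projection onto $u^\perp$. This leaves $Su$ unchanged and makes both $P_m+S$ positive definite. Choose $\zeta$ with $u'\zeta=a_2'P_2\mu_2-a_1'P_1\mu_1$, and set $G(y)=\exp(-y'Sy/2+\zeta'y)$. Then
\[
-\partial_{a_m}(Gf_m)/f_m=G(y)\,a_m'\{(P_m+S)y-P_m\mu_m-\zeta\}.
\]
By the choice of $S$ and $\zeta$, the right side is the same for $m=1$ and $m=2$. It is a causal instrument with $K_1=\kappa Gf_1$ and $K_2=Gf_2$, and both weights are proportional to Gaussian densities.

\textbf{Necessity.} Condition (\ref{eq:kappa}) holds in each of the following cases:
\begin{itemize}
\item $\Delta_{12}>0$ and $\Delta_{11}>0$, with large $\kappa$;
\item $\Delta_{12}<0$ and $\Delta_{22}<0$, with small $\kappa$;
\item $\Delta_{22}<\Delta_{12}=0<\Delta_{11}$, with any $\kappa$.
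\end{itemize}
If it fails, therefore, either $\Delta_{12}\le0\le\Delta_{22}$ or $\Delta_{11}\le0\le\Delta_{12}$. Interchanging the regimes turns the second case into the first. So assume $\Delta_{12}\le0\le\Delta_{22}$, and let $k$ be a causal instrument.

Work on a plane $y=y_0+x_1b_1+x_2b_2$, and write $\partial_m=\partial_{b_m}$. By Fubini's theorem, on a.e.\ such plane both $kf_1=-\partial_1K_1$ and $kf_2=-\partial_2K_2$ are integrable, and Lemma~\ref{lem:parts} applies on a.e.\ coordinate line. With $L=f_2/f_1$,
\[
\partial_2\log L=\text{constant}-\Delta_{12}x_1-\Delta_{22}x_2.
\]
This is nondecreasing in $x_1$. Fix $a\in\mathbb R$, and let $l(x_2)$ be its value at $x_1=a$. Then $l$ is affine and nonincreasing. Either $l\ge0$ near $-\infty$, or $l$ is a negative constant.

In the first case, put $H(x_2)=\exp\int_{-\infty}^{x_2}\min\{l,0\}$, so that $0<H\le1$. For $x_1>a$, we have $(\log H)'\le l\le\partial_2\log L$, and so $H/L$ is nonincreasing in $x_2$. Lemma~\ref{lem:parts}, applied in the variable $x_2$, gives
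\[
\int H(x_2)K_1(a,x_2)\,dx_2=\iint_{x_1>a}Hkf_1=\iint_{x_1>a}\frac HL\,kf_2\le0.
\]
In the second case, $1/L$ is increasing in $x_2$ for $x_1<a$, and
\[
-\int K_1(a,x_2)\,dx_2=\iint_{x_1<a}kf_1=\iint_{x_1<a}\frac1L\,kf_2\ge0.
\]
All the double integrals converge absolutely. In both cases, $K_1(a,\cdot)=0$ a.e. As $a$ is arbitrary, $K_1=0$ a.e. Hence $k=0$ and $K_2=0$ a.e., a contradiction.

\textbf{Triangular impact matrices.} Let $\kappa=(B_2)_{jj}/(B_1)_{jj}$. Since $b_m'P_m=e_j'B_m^{-1}$, we have $b_m'P_mb_m=1$, $b_1'P_1b_2=\kappa$ and $b_1'P_2b_2=1/\kappa$. Thus $\kappa\Delta_{12}=1-\kappa^2$. The vectors $b_1$ and $b_2$ are linearly independent, so the Cauchy--Schwarz inequality gives $b_1'P_2b_1>\kappa^{-2}$ and $b_2'P_1b_2>\kappa^2$. Therefore $\kappa^2\Delta_{11}>1-\kappa^2>\Delta_{22}$. $\blacksquare$

\subsection{Proof of Theorem~\ref{thm:est}}
Let $\mathcal H$ be the space of complex functions of $u$ that are square integrable against $n_{d(p+1)}(u;0,I)$, regarded as a real Hilbert space.

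By Assumption~\ref{as:est}(a) and Lemma~\ref{lem:indep}, $\Gamma$ is nonsingular. For $\vartheta\in\Theta$ and $\by_{t-1}$ in the support of $\chi_0$, the regime densities and their first two derivatives in $\vartheta$ are dominated by one bounded integrable function of $y$. Hence $\rho_t(\cdot;\vartheta)$ and its first two derivatives are bounded in $\mathcal H$, uniformly in the data and in $\vartheta$. In regime $m$, the conditional mean of $\boldsymbol f(y_t)'$ at $\vartheta_0$ is $e_m'\Gamma$. So $\rho_t(\cdot;\vartheta_0)$ is a martingale difference sequence.

\textbf{Step 1: the moments identify $\vartheta_0$.} Let $a_m(\by)=\Prb(s_t=m|\by_{t-1}=\by)$. The density of $y_t$ given $\by_{t-1}=\by$ is $f^0=\sum_ma_m(\by)f_m(\cdot|\by;\vartheta_0)$. Let $\mathsf P_\vartheta$ be the $L^2(dy)$ projection onto the span of the regime densities at $\vartheta$. From (\ref{eq:rho}),
\begin{equation}\label{eq:fourier}
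\E\rho_t(u;\vartheta)=\E\Big[\chi_0(\by_{t-1})e^{iu_2'\by_{t-1}}\int e^{iu_1'y}\,(f^0-\mathsf P_\vartheta f^0)(y)\,dy\Big].
\end{equation}
This is the Fourier transform of a finite signed measure. If it vanishes, then $f^0=\mathsf P_\vartheta f^0$ almost surely on $\{\chi_0>0\}$. By Lemma~\ref{lem:indep}, each true regime density with $a_m(\by)>0$ then equals one of the regime densities at $\vartheta$.

The law of $\by_{t-1}$ is absolutely continuous. By Assumption~\ref{as:est}(d), each true regime $m$ therefore matches some regime $n$ on a set of $\by$ of positive Lebesgue measure. The conditional means and covariance matrices are polynomials in $\by$, so they agree identically, as do the degrees of freedom. Evaluating (\ref{eq:omega}) at $\by=\bar{\by}_m$ shows that the matrices $\Omega_m$ agree too. Thus $\vartheta$ is a relabelling of $\vartheta_0$, and so $\vartheta=\vartheta_0$.

\textbf{Step 2: the derivative is injective.} Let $\mathcal D$ be the derivative of $\E\rho_t(\cdot;\vartheta)$ at $\vartheta_0$. Let a dot denote differentiation in a direction $\dot\vartheta$ with $\mathcal D\dot\vartheta=0$. Differentiating $\mathsf P_\vartheta f_m=f_m$ gives $\dot{\mathsf P}f_m=\dot f_m-\mathsf P\dot f_m$. By (\ref{eq:fourier}), almost surely on $\{\chi_0>0\}$ there are numbers $\lambda_m$ such that
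\[
\sum_m(a_m\dot f_m-\lambda_mf_m)=0.
\]
A Gaussian term in this sum is a polynomial times $f_m$. A Student's $t$ density is $f_m=CQ^{-a}$ with $a>1$ and $\min Q=1$, and
\[
\dot f_m=f_m\,(\dot C/C-\dot a\log Q-a\dot Q/Q).
\]
So the Student's $t$ terms have the second form in Lemma~\ref{lem:indep}. By Assumption~\ref{as:est}(b), these regimes have distinct conditional means for a.e.\ $\by$, and their quadratics $Q$ are then not proportional. The lemma shows that each term vanishes separately.

Consider a $\by$ with $a_m(\by)>0$. For a Gaussian regime, $\dot f_m/f_m$ is constant in $y$, so the derivatives of the conditional mean and covariance matrix vanish. For a Student's $t$ regime, $\dot a=0$ and $\dot Q$ is a multiple of $Q$. At the conditional mean we have $Q=1$ and $\dot Q=0$, so $\dot Q=0$ identically, and the same conclusion follows. This holds on a set of $\by$ of positive measure. The polynomial argument of Step 1 now gives $\dot\vartheta=0$.

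\textbf{Step 3: expansion of $\hat\vartheta$.} Let $\bar\rho(\vartheta)=T^{-1}\sum_t\rho_t(\cdot;\vartheta)$. The ergodic theorem in $\mathcal H$ and the uniform bounds show that $\bar\rho$ and its derivative converge almost surely to their expectations, uniformly on $\Theta$. By Step 1, $\hat\vartheta\to\vartheta_0$ almost surely.

The martingale difference property gives $\|\bar\rho(\vartheta_0)\|=O_p(T^{-1/2})$. Expand $\bar\rho(\hat\vartheta)$ around $\vartheta_0$ in the first-order condition. The matrix $\mathcal D^*\mathcal D$ is nonsingular by Step 2, and therefore
\begin{equation}\label{eq:linear}
T^{1/2}(\hat\vartheta-\vartheta_0)=T^{-1/2}\sum_{t=1}^T\iota_t+o_p(1),\qquad\iota_t=-(\mathcal D^*\mathcal D)^{-1}\mathcal D^*\rho_t(\cdot;\vartheta_0).
\end{equation}
Here $\iota_t$ is a bounded function of $(y_t,\by_{t-1})$ with mean zero.

\textbf{Step 4: regularity of the instrument.} For $\vartheta$ near $\vartheta_0$, the regimes have strictly ordered tails on every line parallel to $b(\vartheta)$, as in Corollary~\ref{cor:gst}(b). The functions $r_m$ are then linearly independent on every line, and (\ref{eq:J}) has a positive definite Hessian.

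Any first derivative of $r_m$ equals $\sum_nr_mr_n(\partial\log f_m-\partial\log f_n)$. For $m\ne n$, we have $r_mr_n\le\min\{f_m/f_n,f_n/f_m\}$. If one of the two regimes is Gaussian, this bound decays exponentially in $|x|$, while the scores grow at most quadratically. If both are Student's $t$, it decays polynomially, while the scores grow at most logarithmically. These bounds are uniform for $(z,\by)$ in a compact set and $\vartheta$ near $\vartheta_0$. The derivatives of $r$ are thus bounded there.

By dominated convergence and the implicit function theorem, $\beta$ is continuously differentiable in $(z,\by,\vartheta)$. The derivative of $z_t$ in $\vartheta$ is $-x_t\,\partial b/\partial\vartheta'$, and $\chi$ has compact support. Hence $k_t(\vartheta)$ is continuously differentiable near $\vartheta_0$, and for some constant $C$,
\[
|k_t(\vartheta)|\le C,\qquad\|\partial k_t(\vartheta)/\partial\vartheta\|\le C(1+|x_t|).
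\]

\textbf{Step 5: the limit of $\hat\theta$.} Write $k_t=k_t(\vartheta_0)$. By Theorem~\ref{thm:main}(i) and Assumption~\ref{as:est}(d), $\E[k_tx_t]>0$. Step 4 and the uniform ergodic theorem give $\hat\theta\to\theta_0$ almost surely.

Let $N=\E[(Y_t-\theta_0x_t)\,\partial k_t(\vartheta_0)/\partial\vartheta]$, which is finite because $y_t$ has finite second moments. A mean value expansion and (\ref{eq:linear}) give $T^{1/2}(\hat\theta-\theta_0)=T^{-1/2}\sum_t\upsilon_t+o_p(1)$, where
\begin{equation}\label{eq:influence}
\upsilon_t=\frac{k_t(Y_t-\theta_0x_t)+N'\iota_t}{\E[k_tx_t]}.
\end{equation}
The process $\upsilon_t$ is stationary, with mean zero and a finite moment of order $2+\eta$. It is a function of $y_{t-p},...,y_{t+h}$, so its mixing coefficients satisfy the stated summability condition. Under these conditions, the central limit theorem of Ibragimov (1962) shows that $V=\sum_{n\in\mathbb Z}\operatorname{Cov}(\upsilon_t,\upsilon_{t+n})$ converges and that $T^{-1/2}\sum_t\upsilon_t\overset{d}{\to}N(0,V)$. $\blacksquare$

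\end{appendices}
\end{document}
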